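\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short proofs of the It\^o--Michler and two-component theorems\\ for braided fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

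\begin{abstract}
Burciu recently proved two theorems on the conjugacy-class dimensions of a weakly integral braided fusion category. A prime divides none of them exactly when it splits off as a pointed Sylow factor. Their prime graph has at most two components, and if it has two then the category is solvable. We give short proofs of both theorems. The Sylow factor comes from one congruence and a top exterior power. The component bound comes from character theory, and solvability follows by a short induction. Neither Deligne's theorem nor any structure theory of nonabelian finite groups is used.
\end{abstract}

\section{Introduction}

Throughout, $\C$ is a weakly integral braided fusion category over $\mathbb C$, and $d$ denotes Frobenius--Perron dimension. Let $F\colon\Z(\C)\to\C$ be the forgetful functor from the Drinfeld center, and let $I$ be its right adjoint. The \emph{conjugacy classes} of $\C$ are the simple summands $Z_i$, $i\in J$, of $I(\one)$. The \emph{class dimensions} $c_i=d(Z_i)$ are integers. For $\C=\Rep(G)$ they are the class sizes of $G$. The graph $\Delta(\C)$ has as vertices the primes dividing some $c_i$, and distinct primes $p,q$ are adjacent when $pq$ divides some $c_i$.

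The following are the two main theorems of \cite{Bu}, numbered 1.1 and 1.2 there.

\begin{mainthm}[Burciu]\label{A}
Let $d(\C)=p^aN$, with $p$ prime, $a\ge1$ and $p\nmid N$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $p\nmid c_i$ for all $i$.
\item[\rm(ii)] There is a braided equivalence $\C\simeq\Pp\boxtimes\B$ with $\Pp$ pointed, $d(\Pp)=p^a$ and $d(\B)=N$.
\item[\rm(iii)] $p\nmid d(\C_\ad)$.
\end{enumerate}
Here $\Pp$ is generated by the Sylow $p$-subgroup of the group $\Inv(\C)$ of invertible objects, and $\B$ is the sum of the universal grading components whose degrees have order prime to $p$. In particular, the vertices of $\Delta(\C)$ are the prime divisors of $d(\C_\ad)$.
\end{mainthm}

\begin{mainthm}[Burciu]\label{B}
The graph $\Delta(\C)$ has at most two connected components. If it has two, then $\C$ is solvable.
\end{mainthm}

\paragraph{Earlier work.}
For finite groups, Theorem~\ref{A} is classical, and Theorem~\ref{B} goes back to Kazarin \cite{Ka}, Bertram--Herzog--Mann \cite{BHM} and Alfandary \cite{Al}. Burciu showed in \cite{Bu0} that (i) implies $p^a\mid|\Inv(\C)|$, and treated the modular splitting. Natale and Pacheco Rodr\'iguez \cite{NP} bounded the number of components by three for integral modular categories, and by two for solvable ones. To my knowledge, the only earlier proofs of the full theorems are those of \cite{Bu}.

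\paragraph{What is new.}
The contribution of this paper is a simpler proof of each theorem at full strength.

In \cite{Bu}, the splitting in Theorem~\ref{A} uses the centralizer dimension formula, Deligne's theorem, de-equivariantization with separate Tannakian and super-Tannakian cases, and a cohomological lifting argument. We replace all of these. The symmetry of the $S$-matrix, read modulo $p$, gives in each degree a simple object $X$ with scalar self-monodromy and $p\nmid d(X)^2$. The top exterior powers of these objects supply the pointed factor.

The proof of Theorem~\ref{B} in \cite{Bu} runs through Sections 4--8 there. It treats in turn modular categories, slightly degenerate categories and equivariantizations. It uses the group case of the theorem, the existence of minimal modular extensions, extended Verlinde algebras, extension theory, Natale's theorem on cores, and the Feit--Thompson theorem. Our proof uses none of these. It rests on Propositions~\ref{nontrivial} and~\ref{key}, which are new and apply whatever the M\"uger center is.

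\paragraph{What is borrowed.}
No result of \cite{Bu} is assumed, but some of its ideas are kept. Our proof of (i)$\Rightarrow$(iii) is a shortened form of Burciu's, which adapts Burnside's argument on zeros of characters. Lemmas~\ref{positive}, \ref{divides} and~\ref{coprime}(a), and the divisibility in \eqref{orbit}, appear in \cite{Bu} and are reproved here. The antisymmetrizer in Lemma~\ref{det} is the device used for symmetric categories by Doplicher--Roberts \cite{DR} and Deligne \cite{De}. Proposition~\ref{nontrivial} adapts the comparison of sizes of class products from \cite{BHM} and a stabilizer argument from \cite{NP}.

\section{Standard facts}

``Subcategory'' means fusion subcategory, and $\B'$ is the M\"uger centralizer of $\B$. We write $VW$ for $V\otimes W$, and $V\cap\B$ for the largest summand of $V$ lying in $\B$. Objects are identified with their classes in the complexified Grothendieck ring $K(\C)$. For a set $\Gamma$ of simple objects, put $R_\Gamma=\sum_{X\in\Gamma}d(X)X$ and $d(\Gamma)=\sum_{X\in\Gamma}d(X)^2$. We use the same notation for subcategories and graded components.

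\paragraph{Dimensions \cite[\S8]{ENO}, \cite{GN}.}
For simple $X$, the number $d(X)^2$ is an integer. The subcategory $\C_\ad$ is generated by the objects $XX^*$ with $X$ simple, and all its objects have integer dimension. It is the trivial component of the universal grading, whose group $U(\C)$ is abelian. The components of a faithful grading have equal dimension. The dimension of a subcategory divides $d(\C)$. We use the canonical spherical structure, for which the categorical dimension is $d$.

\paragraph{Characters \cite[\S2]{Os}.}
The algebra $K(\C)$ is commutative and semisimple. Give it the inner product, linear in the first variable, for which the simple objects are orthonormal. Multiplication by $X^*$ is adjoint to multiplication by $X$. For a character $\mu$ of $K(\C)$, the value $\mu(X)$ is an algebraic integer, $\mu(X^*)=\overline{\mu(X)}$, and $|\mu(X)|\le d(X)$. The formal codegree $f_\mu=\sum_{X\in\Irr\C}\mu(XX^*)$ and the primitive idempotent $e_\mu=e_\mu^*$ satisfy
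\begin{equation}\label{trace}
\ip{v}{e_\mu}=\frac{\mu(v)}{f_\mu},\qquad \ip{v}{\one}=\sum_\mu\frac{\mu(v)}{f_\mu}.
\end{equation}
The objects $V$ with $\mu(V)=d(V)$ form a subcategory $\ker\mu$. For a subcategory $\B$, put $e_\B=R_\B/d(\B)$. Since $Ve_\B=d(V)e_\B$ for $V\in\B$,
\begin{equation}\label{regular}
\mu(e_\B)=1\ \text{ if }\B\subseteq\ker\mu,\qquad \mu(e_\B)=0\ \text{ otherwise}.
\end{equation}

\paragraph{Braiding \cite[Ch.~8]{EGNO}.}
Let $\beta$ be the braiding and $\theta$ the twist. The partial trace of $\beta_{X,X}^{\pm1}$ is $\theta_X^{\pm1}$. Let $S(V,W)$ be the trace of the monodromy $\beta_{V,W}\beta_{W,V}$. It extends to a symmetric bilinear form. For simple $W$, the map $\chi_W=S(-,W)/d(W)$ is a character.

For simple $V$ and $W$, the monodromy acts on a simple summand $T$ of $WV$ by the root of unity $\theta_T/\theta_V\theta_W$. Hence the monodromy is a scalar exactly when $|S(V,W)|=d(V)d(W)$, and $\ker\chi_W$ consists of the objects centralizing $W$.

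Let $\Omega_V(W)\colon W\to W$ be the partial trace of the monodromy over $V$. It is natural in $W$, and it is the scalar $\chi_W(V)$ when $W$ is simple. If $X$ centralizes $V$, the hexagon axioms give $\Omega_V(XW)=\id_X\otimes\Omega_V(W)$.

\paragraph{The center.}
The center $\Z(\C)$ is weakly integral and modular. Each $X\in\C$ has two lifts $X^+,X^-\in\Z(\C)$, given by the braiding and its reverse. Every $X^+$ centralizes every $V^-$. We have $I(X)\cong X^+I(\one)$ and $FI(\one)\cong\bigoplus_{X\in\Irr\C}XX^*$ \cite[Ch.~8--9]{EGNO}. Ostrik's theorem \cite[Theorem~2.13]{Os} says that $I(\one)$ is multiplicity-free, and that its summands $Z_i$ correspond bijectively to the characters $\mu_i$ of $K(\C)$, with
\begin{equation}\label{ostrik}
\chi_{Z_i}=\mu_i\circ F,\qquad c_i=d(\C)/f_i .
\end{equation}
Here $f_i=f_{\mu_i}$. We also write $e_i=e_{\mu_i}$, and $c_\mu$ for the class dimension belonging to a character $\mu$.

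Put $Y_i=F(Z_i)$. Then $Y_i\in\C_\ad$ and $\ip{Y_i}{\one}=1$. So $c_i$ is an integer. The algebraic integer $f_i$ is therefore rational, and $c_i\mid d(\C)$. The Galois group of $\overline{\mathbb Q}/\mathbb Q$ permutes the $\mu_i$ and preserves $f_i$ and $c_i$. By \eqref{ostrik},
\begin{equation}\label{recip}
c_k\,\mu_k(Y_i)=S(Z_i,Z_k)=c_i\,\mu_i(Y_k).
\end{equation}
Finally, $f_i=d(\C)$ exactly when $\mu_i(XX^*)=d(X)^2$ for all simple $X$. That is,
\begin{equation}\label{central}
c_i=1\iff \C_\ad\subseteq\ker\mu_i .
\end{equation}

\section{Proof of Theorem~\ref{A}}

\begin{lemma}\label{positive}
We have $\ip{Y_i}{X}=\ip{Z_i}{X^+Z_i}$ for all $X\in\C$, and $\mu_k(Y_i)\ge0$ for all $i,k$.
\end{lemma}

\begin{proof}
By adjunction, $\ip{Y_i}{X}=\ip{Z_i}{I(X)}=\sum_j\ip{Z_i}{X^+Z_j}$. For $V\in\C$, the endomorphism $\Omega_{V^-}(X^+Z_j)=\id\otimes\Omega_{V^-}(Z_j)$ is the scalar $\mu_j(V)$. On a summand $Z_i$ it is also the scalar $\mu_i(V)$. So only $j=i$ contributes to the sum. It follows that $\mu_k(Y_i)/f_k=\ip{Y_i}{e_k}=\ip{Z_i}{e_k^+Z_i}$. This is nonnegative because $e_k^+$ is a self-adjoint idempotent.
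\end{proof}

\begin{lemma}\label{u}
Let $q$ be a prime dividing $d(\C_\ad)$. There is a class $u$ with $c_u>1$ such that $\mu_k(Y_u)>0$ whenever $q\nmid c_k$. For every Galois-stable set $T$ of such $k$,
\[
\sum_{k\in T}c_k\bigl(\mu_k(Y_u)-1\bigr)\ge0,
\]
with equality only if $\mu_k(Y_u)=1$ for all $k\in T$.
\end{lemma}

\begin{proof}
The object $V=\bigotimes_{q\nmid c_k}Y_k$ lies in $\C_\ad$ and has dimension prime to $q$. Suppose $\mu_u(V)=0$ whenever $c_u>1$. Then $V=d(V)e_{\C_\ad}$ by \eqref{regular} and \eqref{central}. So $\ip{V}{\one}=d(V)/d(\C_\ad)$ is not an integer, which is absurd. Hence $\mu_u(V)\ne0$ for some $u$ with $c_u>1$. By \eqref{recip} and Lemma~\ref{positive}, $\mu_k(Y_u)>0$ whenever $q\nmid c_k$.

On a Galois orbit in $T$, the number $c_k$ is constant, and the product of the $\mu_k(Y_u)$ is a positive integer. The inequality of arithmetic and geometric means gives the rest.
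\end{proof}

\begin{lemma}\label{det}
If a simple object $X$ centralizes $XX^*$, then $n=d(X)$ is an integer and $X^{\otimes n}$ has an invertible summand.
\end{lemma}

\begin{proof}
We have $|\chi_X(X)|^2=\chi_X(XX^*)=n^2$, so $\beta_{X,X}^2$ is a scalar $\lambda$. Taking partial traces in $\beta_{X,X}=\lambda\beta_{X,X}^{-1}$ gives $\lambda=\theta_X^2$. Thus $\theta_X^{-1}\beta_{X,X}$ is an involution that satisfies the braid relation and has partial trace $\id_X$. It defines an action of the symmetric group on $X^{\otimes m}$, in which a permutation with $\ell$ cycles has trace $n^\ell$. The image of the antisymmetrizer therefore has dimension
\[
n(n-1)\cdots(n-m+1)/m!\,.
\]
If $n$ were not an integer, this would be negative for $m=\lceil n\rceil+1$. For $m=n$ it equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(i)$\Rightarrow$(iii). Suppose $p\mid d(\C_\ad)$, and apply Lemma~\ref{u} with $q=p$ and $T=J$. By \eqref{trace}, the sum there is $d(\C)\ip{Y_u-\one}{\one}=0$. So every character takes the value $1$ on $Y_u$. This contradicts $d(Y_u)=c_u>1$.

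\smallskip
(iii)$\Rightarrow$(ii). The Sylow $p$-subgroup $P$ of $U(\C)$ has order $p^a$. The projection $U(\C)\to P$ gives a grading $\C=\bigoplus_{g\in P}\C_g$ whose components have dimension $N$. Let $\B$ be the trivial component, and put $\varepsilon_g=R_{\C_g}/N$. Taking graded parts in $XR_\C=d(X)R_\C$ shows that $\varepsilon_g\varepsilon_h=\varepsilon_{gh}$. In particular $\varepsilon_g^{\,p^a}=e_\B$. By \eqref{regular}, for simple $Y$ the value $\chi_Y(\varepsilon_g)$ is a $p^a$-th root of unity if $Y\in\B'$, and is $0$ otherwise.

Expand both sides of $S(R_{\C_g},e_\B)=S(\varepsilon_g,R_\B)$, and reduce modulo a prime ideal above $p$:
\[
\sum_{X\in\Irr(\C_g\cap\B')}d(X)^2
=\sum_{Y\in\Irr(\B\cap\B')}d(Y)^2\,\chi_Y(\varepsilon_g)
\equiv d(\B\cap\B').
\]
The last number divides $N$. So there is a simple $X\in\C_g\cap\B'$ with $p\nmid d(X)^2$. It centralizes $XX^*\in\B$. Lemma~\ref{det} gives an invertible object of $\B'$ of degree $g^{d(X)}$, and this degree generates the same group as $g$.

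The degree map $\Inv(\B')\to P$ is therefore onto, and so is its restriction to the Sylow $p$-subgroup $Q$ of $\Inv(\B')$. Since $|Q|$ divides $d(\C)$, the group $Q$ has exactly one element in each degree. Let $\Pp$ be the subcategory generated by $Q$. It centralizes $\B$, so the tensor product $\Pp\boxtimes\B\to\C$ is a braided functor. This functor is bijective on simple objects, hence an equivalence.

\smallskip
(ii)$\Rightarrow$(i). Let $\nu$ be the restriction of $\mu_i$ to $K(\B)$. Since $|\mu_i(g)|=1$ for invertible $g$, we have $f_i=p^af_\nu$. So $c_i=N/f_\nu$ divides $N$.

\smallskip
In any decomposition (ii), we have $\Inv(\C)=\Inv(\Pp)\times\Inv(\B)$ and $U(\C)=\Inv(\Pp)\times U(\B)$. The second factors have order dividing $N$, which identifies $\Pp$ and $\B$ as stated. Lastly, a prime not dividing $d(\C)$ divides neither $d(\C_\ad)$ nor any $c_i$. This gives the statement on vertices.
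\end{proof}

\section{Three lemmas for Theorem~\ref{B}}

\begin{lemma}\label{divides}
Let $W\in\Z(\C)$ be simple, let $\E\subseteq\Z(\C)$ be a subcategory, and let $\nu$ be the restriction of $\chi_W$ to $K(\E)$. Then the class dimension $c_\nu$ of $\E$ and the integer $d(WW^*\cap\E)$ both divide $d(W)^2$.
\end{lemma}

\begin{proof}
For simple $X$ we have $|S(X,W)|^2=d(X)^2\chi_X(WW^*)=d(X)S(X,WW^*)$. Summing over $X\in\Irr\E$ and using \eqref{regular} gives
\[
d(W)^2f_\nu=d(\E)\,S(e_\E,WW^*)=d(\E)\,d(WW^*\cap\E').
\]
So $d(W)^2=c_\nu\cdot d(WW^*\cap\E')$, a product of two integers. For the second claim, apply this to $\E'$ and use that $\E''=\E$ in a modular category \cite[Theorem~3.2]{Mu}.
\end{proof}

Define functions $\omega_i$ on $\Irr\C$ by $\omega_i(X)=\mu_i(X)/d(X)$. Then $|\omega_i|\le1$, and $c_i\,\omega_i(X)=\chi_{X^+}(Z_i)$ is an algebraic integer.

\begin{lemma}\label{coprime}
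{\rm(a)} If $\gcd(c_i,c_j)=1$, then $\mu_j(Y_i)=0$ or $Y_i\in\ker\mu_j$.

{\rm(b)} If $\ip{Y_iY_j}{\one}=1$, then $\omega_i\omega_j=\omega_k$ for some $k$.
\end{lemma}

\begin{proof}
(a) By \eqref{recip} and B\'ezout's identity, $\mu_j(Y_i)/c_i=\mu_i(Y_j)/c_j$ is an algebraic integer. By Lemma~\ref{positive}, all its conjugates lie in $[0,1]$. Taking the norm shows that it is $0$ or $1$.

(b) Fix a simple $V\in\C$. Let $W\in\Z(\C)$ have half-braiding $\gamma\colon F(W)V\to VF(W)$. For morphisms $a\colon\one\to F(W)$ and $b\colon F(W)\to\one$, define a scalar $\lambda(W,a,b)$ by
\[
(\id_V\otimes b)\circ\gamma\circ(a\otimes\id_V)=\lambda(W,a,b)\,\id_V .
\]
The half-braiding of a tensor product is the composite of those of its factors. So $\lambda$ is multiplicative under tensor products of triples $(W,a,b)$. The monodromy of $W$ with $V^+$ is $\beta_{V,F(W)}\gamma$, and $(b\otimes\id_V)\beta_{V,F(W)}=\id_V\otimes b$ by naturality. Taking the trace over $V$ gives
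\begin{equation}\label{coefficient}
b\circ\Omega_{V^+}(W)\circ a=d(V)\,\lambda(W,a,b).
\end{equation}
For each class $l$, choose $a_l\colon\one\to Y_l$ and $b_l\colon Y_l\to\one$ with $b_la_l=1$. Then $\lambda(Z_l,a_l,b_l)=\omega_l(V)$ by \eqref{coefficient}.

By hypothesis and adjunction, $Z_iZ_j=Z_k\oplus W_0$ for some $k$, where $F(W_0)$ does not contain $\one$. So $a_i\otimes a_j$ lands in $Y_k$, on which $\Omega_{V^+}(Z_iZ_j)$ is the scalar $\mu_k(V)$. Now \eqref{coefficient}, applied to $(Z_iZ_j,\,a_i\otimes a_j,\,b_i\otimes b_j)$, gives $\mu_k(V)=d(V)\omega_i(V)\omega_j(V)$.
\end{proof}

\begin{lemma}\label{cosets}
Let $\B\subseteq\ker\mu_j$ be a subcategory, and let $t$ be an object of $\C_\ad$ with $e_\B t=t$. Then every prime $r$ dividing $d(\B)$ divides the algebraic integer $c_j\mu_j(t)$.
\end{lemma}

\begin{proof}
In the basis $\Irr\C$, multiplication by $e_\B$ is a symmetric idempotent matrix with nonnegative entries. It fixes the positive vector $R_\C$. Let $\Gamma\subseteq\Irr\C$ index one of its indecomposable diagonal blocks. By the Perron--Frobenius theorem, this block is the orthogonal projection onto $\mathbb CR_\Gamma$. Thus, for $X\in\Gamma$,
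\[
e_\B X=d(X)R_\Gamma/d(\Gamma).
\]
Pairing with $X$ gives $d(XX^*\cap\B)/d(\B)=d(X)^2/d(\Gamma)$. By Lemma~\ref{divides}, applied to $X^+$ and $\B^+$, it follows that $d(\B)$ divides $d(\Gamma)$.

Let $t_\Gamma$ be the part of $t$ supported on $\Gamma$. Then $t_\Gamma=e_\B t_\Gamma=d(t_\Gamma)R_\Gamma/d(\Gamma)=d(t_\Gamma)\,e_\B X/d(X)$. Hence
\[
d(t_\Gamma)^2=\ip{t_\Gamma}{t_\Gamma}\,d(\Gamma),\qquad
c_j\mu_j(t_\Gamma)=d(t_\Gamma)\cdot c_j\omega_j(X).
\]
By the first equation, $r$ divides the integer $d(t_\Gamma)$. By the second, it divides $c_j\mu_j(t_\Gamma)$. Now sum over $\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{B}}

Let $\pi$ be a set of primes, with complement $\pi'$. A \emph{$\pi$-number} is a positive integer all of whose prime divisors lie in $\pi$. Call $\C$ \emph{$\pi$-separated} if every $c_i$ is a $\pi$-number or a $\pi'$-number. Call it \emph{$\pi$-mixed} if, in addition, $\Delta(\C)$ has vertices in both $\pi$ and $\pi'$. Thus $\Delta(\C)$ has at least two components exactly when $\C$ is $\pi$-mixed for some $\pi$. Put
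\[
J_\pi=\{j\in J: c_j\text{ is a $\pi$-number}\},\qquad
\C[\pi]=\bigcap_{j\in J_\pi}\ker\mu_j .
\]
For example, if $\C=\Rep(S_3)$ and $\pi=\{2\}$, then $\C[\pi]=\Rep(S_3/A_3)$.

By \eqref{regular}, a subcategory is determined by the set of kernels containing it, so it is their intersection. Hence \eqref{central} gives
\begin{equation}\label{inad}
\C[\pi]\subseteq\C_\ad,\quad\text{with equality if $\Delta(\C)$ has no vertex in $\pi$.}
\end{equation}
Let $\A\subseteq\C$ be a subcategory. Every character $\nu$ of $K(\A)$ extends to $K(\C)$, since $e_\nu\neq0$. For any extension $\mu_i$, Lemma~\ref{divides} with $W=Z_i$ and $\E=\A^+$ gives $c_\nu\mid c_i^2$. Therefore
\begin{equation}\label{sub}
\A[\pi]\subseteq\C[\pi],\quad\text{and $\A$ is $\pi$-separated if $\C$ is.}
\end{equation}

\begin{proposition}\label{nontrivial}
If $\C$ is $\pi$-separated and not pointed, then $\C[\pi]\ne\Vect$ or $\C[\pi']\ne\Vect$.
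\end{proposition}

\begin{proof}
By \eqref{sub}, we may replace $\C$ by a minimal non-pointed subcategory. Then every noninvertible simple object generates $\C$.

We claim that $\ip{Y_iY_j}{\one}=1$ for all $i\in J_\pi$ and $j\in J_{\pi'}$. The object $Y_j$ is self-dual, because its character values are real. So if the claim fails, $Y_i$ and $Y_j$ have a common simple summand $X\ne\one$.

If $X$ is invertible, then $X^+$ fixes $Z_i$ and $Z_j$ by Lemma~\ref{positive}. So each power of $X^+$ occurs once in $Z_iZ_i^*$ and once in $Z_jZ_j^*$. By Lemma~\ref{divides}, the order of $X$ divides the coprime numbers $c_i^2$ and $c_j^2$, which is impossible.

If $X$ is not invertible, then each of $Y_i$ and $Y_j$ generates $\C$. So neither lies in $\ker\mu_k$ when $\mu_k\ne d$. Since $c_k$ is coprime to $c_i$ or to $c_j$, Lemma~\ref{coprime}(a) gives $\mu_k(Y_iY_j)=0$ for all such $k$. Then \eqref{trace} gives $\ip{Y_iY_j}{\one}=c_ic_j/d(\C)$. This is at most $1$, because $c_i$ and $c_j$ are coprime divisors of $d(\C)$. The claim follows.

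Choose $i$ with $c_i$ maximal. As $\C$ is not pointed, $c_i>1$. By symmetry, assume $i\in J_\pi$. For $j\in J_{\pi'}$, Lemma~\ref{coprime}(b) gives $\omega_i\omega_j=\omega_k$ for some $k$. Then
\[
f_k=\sum_Xd(X)^2|\omega_i(X)\omega_j(X)|^2\le f_i ,
\]
so $c_k=c_i$ by maximality. We may therefore repeat the argument with $k$ in place of $i$. Thus every product $\omega_i\omega_{j_1}\cdots\omega_{j_n}$ with $j_1,\dots,j_n\in J_{\pi'}$ equals some $\omega_k$ with $c_k>1$. For such $k$ we have $\sum_Xd(X)^2\omega_k(X)=\mu_k(R_\C)=0$.

Let $h$ be the average of the functions $\omega_j$, $j\in J_{\pi'}$. Expanding $h^n$, we obtain
\[
\sum_{X\in\Irr\C}d(X)^2\,\omega_i(X)\,h(X)^n=0\qquad(n\ge1).
\]
One of the $\omega_j$ is the constant $1$. Hence $h(X)=1$ for $X\in\C[\pi']$, and $|h(X)|<1$ for all other simple $X$. If $\C[\pi']$ were $\Vect$, the sum would tend to $1$ as $n\to\infty$.
\end{proof}

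\begin{proposition}\label{key}
Let $\C$ be $\pi$-mixed, and suppose that $\B=\C[\pi]\ne\Vect$.
\begin{enumerate}
\item[\rm(a)] The numbers $c_k$ with $\B\not\subseteq\ker\mu_k$ have a common divisor greater than $1$.
\item[\rm(b)] For every vertex $q\in\pi$ and every prime $r\mid d(\B)$, some class dimension is divisible by both $q$ and $r$. In particular, $d(\B)$ is a $\pi$-number.
\item[\rm(c)] Every invertible $g\in\B$ of prime order satisfies $gX\cong X$ for some simple $X\in\C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T=\{k:\B\not\subseteq\ker\mu_k\}$. This set is nonempty because $e_\B\ne\one$. It is Galois-stable because objects of $\B\subseteq\C_\ad$ have integer dimension. It is disjoint from $J_\pi$, so $c_k$ is a $\pi'$-number for $k\in T$.

Let $q\in\pi$ be a vertex. It divides $d(\C_\ad)$ by Theorem~\ref{A}. Take $u$ as in Lemma~\ref{u}, and write $Y_u=\one\oplus t$. The object $t$ is nonzero and does not contain $\one$. By \eqref{trace} and \eqref{regular},
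\[
0=\sum_{k\in J}c_k\mu_k(t)=\sum_{k\in T}c_k\mu_k(t)+\frac{d(\C)}{d(\B)}\,d(t\cap\B).
\]
By Lemma~\ref{u}, both terms on the right are nonnegative, so both vanish. Thus $t\cap\B=0$, and $\mu_k(t)=0$ for all $k\in T$. The second statement says that $e_\B t=t$.

For $k\in T$ we have $\mu_k(Y_u)=1$. By \eqref{recip}, $c_k/c_u=\mu_u(Y_k)$ is an algebraic integer. So $c_u\mid c_k$. This proves (a), and shows that $c_u$ is a $\pi'$-number.

Since $Y_u\notin\B$, there is $j\in J_\pi$ with $Y_u\notin\ker\mu_j$. Lemma~\ref{coprime}(a) gives $\mu_j(Y_u)=0$, that is,
\[
\mu_j(t)=-1 .
\]
By the choice of $u$, we have $q\mid c_j$. By Lemma~\ref{cosets}, every prime $r\mid d(\B)$ divides $c_j$. This proves (b).

Finally, let $g\in\B$ be invertible of prime order $r$. Then $gt=t$, since $ge_\B=e_\B$. If $g$ fixed no simple object, we would have $t=(\one+g+\dots+g^{r-1})V$ for some object $V$. Then $-1=r\mu_j(V)$, which is impossible. This proves (c).
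\end{proof}

\subsection*{The component bound}

Suppose that $\Delta(\C)$ has at least two components. By Proposition~\ref{nontrivial}, we can choose $\pi$ so that $\C$ is $\pi$-mixed and $\C[\pi]\ne\Vect$. By Proposition~\ref{key}(a), the numbers $c_k$ with $\C[\pi]\not\subseteq\ker\mu_k$ exceed $1$ and have all their prime divisors in a single component.

Let $\rho$ be the set of all primes outside that component. Then $\C$ is $\rho$-mixed, and $\C[\pi]\subseteq\ker\mu_j$ for every $j\in J_\rho$. So $\C[\rho]\ne\Vect$. Fix a prime $r\mid d(\C[\rho])$. By Proposition~\ref{key}(b), applied to $\rho$, every vertex in $\rho$ is equal or adjacent to $r$. Hence there are exactly two components.\qed

\subsection*{Solvability}

We use two more standard facts.

\begin{itemize}
\item Solvability is preserved by extensions and equivariantizations by abelian groups \cite[Proposition~4.5]{ENO2}. In particular, pointed braided categories are solvable.
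\item Let $g\in\C'$ be invertible of prime order $r$, with $\theta_g=1$. It generates a subcategory $\E\simeq\Rep(G)$, where $G=\mathbb Z/r$. Then $\C\simeq\D^G$ for a braided fusion category $\D$ with a $G$-action. The forgetful tensor functor $\Phi\colon\C\to\D$ sends $g$ to $\one$. Its adjoint $\Psi$ satisfies $\Psi(\one)=R_\E$ and $\Phi\Psi(V)=\bigoplus_{x\in G}x(V)$. A $G$-stable subcategory $\A\subseteq\D$ gives a subcategory $\A^G\subseteq\C$ of dimension $r\,d(\A)$. See \cite[\S4]{DGNO}.
\end{itemize}

Let $\C$ be $\pi$-mixed. We prove that it is solvable by induction on $d(\C)$.

\medskip\noindent\emph{Step 1: every subcategory $\A\subseteq\C$ is pointed or $\pi$-mixed.}
By \eqref{sub}, $\A$ is $\pi$-separated. Suppose $\Delta(\A)$ has no vertex in $\pi$. Then $d(\A_\ad)$ is a $\pi'$-number by Theorem~\ref{A}. But $\A_\ad=\A[\pi]\subseteq\C[\pi]$ by \eqref{inad} and \eqref{sub}, so it is also a $\pi$-number by Proposition~\ref{key}(b). Thus $\A_\ad=\Vect$, and $\A$ is pointed. The same argument applies to $\pi'$.

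\medskip\noindent\emph{Step 2: reduction to $\C=\D^G$.}
If $\C_\ad\ne\C$, then $\C_\ad$ is solvable by Step~1 and induction, and so is its extension $\C$. Assume therefore that $\C=\C_\ad$.

By Proposition~\ref{nontrivial} and symmetry, we may assume $\C[\pi]\ne\Vect$. The dimension of $\C[\pi]$ is a $\pi$-number, so this subcategory is not $\pi$-mixed. By Step~1 it is pointed. Choose an invertible $g\in\C[\pi]$ of prime order $r\in\pi$. Its monodromy with any simple $X$ is a scalar, so $\chi_g(XX^*)=d(X)^2$. Hence $g$ centralizes $\C_\ad=\C$. By Proposition~\ref{key}(c), some simple $X$ satisfies $\theta_X=\theta_{gX}=\theta_g\theta_X$, so $\theta_g=1$. Thus $\C\simeq\D^G$ as above, and $d(\D)=d(\C)/r$ is an integer. By induction, it suffices to show that $\D$ is pointed or $\pi$-mixed.

\medskip\noindent\emph{Step 3: $\D$ is $\pi$-separated.}
Suppose $\mu_j(g)=1$. The idempotent $\Phi(e_j)$ is the sum of the $e_\nu$ over the characters $\nu$ of $K(\D)$ with $\nu\Phi=\mu_j$. By adjunction, $\ip{\Phi(e_j)}{\one}=\ip{e_j}{R_\E}=r/f_j$. Multiplying by $d(\D)$ gives $\sum_{\nu\Phi=\mu_j}c_\nu=c_j$. These $\nu$ agree on the image of $\Phi$, which contains all $G$-invariants of $K(\D)$. So they lie in one $G$-orbit and have the same class dimension. Therefore
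\begin{equation}\label{orbit}
\mu_j=\nu\Phi\ \text{ for some $\nu$, and }\ c_\nu\mid c_j\ \text{ for every such $\nu$.}
\end{equation}
Every character $\nu$ of $K(\D)$ arises in this way, since $\nu\Phi(g)=1$. So $\D$ is $\pi$-separated.

\medskip\noindent\emph{Step 4: if $\D$ is not $\pi$-mixed, it is pointed.}
Suppose $\Delta(\D)$ has no vertex in $\pi$. For $j\in J_\pi$ we have $\mu_j(g)=1$, so \eqref{orbit} gives $\mu_j=\nu\Phi$ with $c_\nu=1$. By \eqref{central}, it follows that $(\D_\ad)^G\subseteq\C[\pi]$. So $d(\D_\ad)$ is a $\pi$-number. By Theorem~\ref{A} it is also a $\pi'$-number, and $\D$ is pointed.

Suppose instead that $\Delta(\D)$ has no vertex in $\pi'$. Applying Theorem~\ref{A} to each prime of $\pi'$ dividing $d(\D)$ gives $\D\simeq\Pp\boxtimes\A$, where $\Pp$ is pointed and $d(\A)$ is a $\pi$-number. Here $\A$ is the sum of the universal grading components whose degrees have $\pi$-number order, so it is $G$-stable. The subcategory $\A^G\subseteq\C$ has dimension $r\,d(\A)$, a $\pi$-number. By Step~1 it is pointed. Every object $V$ of $\A$ is a summand of $\Phi\Psi(V)$, and $\Psi(V)\in\A^G$. So $\A$ is pointed, and hence so is $\D$.

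\medskip
This completes the proof of Theorem~\ref{B}.\qed

\end{document}
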